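\documentclass[a4paper,10pt,reqno]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\ensuremath{\mathbb{P}}}
\newcommand{\E}{\ensuremath{\mathbb{E}}}

\title{A short proof of the prototype moment duality for $q$-dual particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jansen and Kurt showed that a duality of particle systems with respect to $q^{|x\wedge y|}$, $q\in[-1,1)$, turns into a moment duality under rescaling. Their argument rests on the Diaconis--Freedman bound for the total variation distance between hypergeometric and binomial laws. We give a self-contained proof in which this bound is replaced by an induction of a few lines, using only exchangeability and the triangle inequality. The proof gives an explicit error for each system size, and it needs exchangeability only at time zero.
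\end{abstract}

\section{Introduction and main result}

Many moment dualities of population models can be traced back to dualities of finite particle systems. Alkemper and Hutzenthaler \cite[Proposition 3.1]{AH} made this precise for coalescing duals. Jansen and Kurt \cite[Theorem 1.5]{JK} extended their result to the $q$-dualities of Sudbury and Lloyd \cite{SL}, which include annihilating duals; see also the survey \cite{JKsurvey}. In both papers the main step compares a sample of size $n$, drawn without replacement from $N$ sites, with a sample drawn with replacement. The obvious coupling of the two samples has an error of order $n^2/N$, which is too large, since the theorem only assumes $n/N\to0$. For this reason \cite{JK} appeals to the total variation bound of Diaconis and Freedman \cite[Theorem 4]{DF}.

In this note we prove the theorem of Jansen and Kurt from first principles. We compare only one expectation, that of a product, and we add its factors one at a time. Each step contracts the previous error by a factor $|m|$, where $m$ is the mean of one factor, and creates a new error of at most $(1-|m|)\,2n/N$. Hence the total never exceeds $2n/N$. The resulting inequality is known from work of Bobkov \cite{B04,B05} and Roos \cite{R15,R16}, and our recursion is related to an identity of Dougall \cite{Dougall}; Remark \ref{rem:credit} gives the details. What we contribute is the short derivation and its use for dualities. The proof of the main result relies on no cited statement.

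Let $E_N:=\{0,1\}^N$. For $x,y\in E_N$ put $|x|:=\sum_i x_i$, and let $x\wedge y$ be the coordinatewise minimum. Throughout, $0^0=1$. Two Markov processes $(X_t^N)$ and $(Y_t^N)$ on $E_N$ are \emph{$q$-dual} if
\begin{equation}\label{eq:dual}
\E_x\big[q^{|X_t^N\wedge y|}\big]=\E_y\big[q^{|x\wedge Y_t^N|}\big]\qquad\text{for all }x,y\in E_N,\ t\geq0,
\end{equation}
where the subscript indicates the starting point. A random vector is \emph{exchangeable} if permuting its coordinates does not change its law. The following lemma is the only estimate that we need.

\begin{lemma}\label{lem:product}
Let $(a_1,\dots,a_N)$ be an exchangeable vector with entries in $[-1,1]$, and suppose that $a_1+\dots+a_N=Nm$ for a constant $m$. Then
\[
\big|\E[a_1\cdots a_n]-m^n\big|\leq\frac{2n}{N},\qquad 0\leq n\leq N.
\]
\end{lemma}

\begin{proof}
Changing the sign of all $a_i$ does not affect the claim, so we may assume $0\leq m\leq1$. Put $P_n:=a_1\cdots a_n$ and $h_n:=\E[P_n]$, with $P_0=1$. For $0\le n<N$, multiply $Nm=\sum_i a_i$ by $P_n$ and take expectations. By exchangeability, the terms with $i\leq n$ all agree, and so do those with $i>n$. Thus $Nm\,h_n=n\,\E[a_1P_n]+(N-n)\,h_{n+1}$, that is,
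\begin{equation}\label{eq:step}
h_{n+1}=m\,h_n+\frac nN\,\E\big[(a_{n+1}-a_1)P_n\big].
\end{equation}
Now $|P_n|\leq1$ and $|a_{n+1}-a_1|\leq(1-a_{n+1})+(1-a_1)$, and the last sum has mean $2(1-m)$. Therefore
\begin{equation}\label{eq:convex}
|h_{n+1}-m^{n+1}|\leq m\,|h_n-m^n|+(1-m)\,\frac{2n}{N}.
\end{equation}
If $|h_n-m^n|\leq 2n/N$, the right-hand side is at most $2n/N$. Since $h_0=1$, the claim follows by induction.
\end{proof}

In the language of particle configurations, this reads as follows.

\begin{corollary}\label{cor:overlap}
Let $q\in[-1,1]$, and let $U,V$ be independent random elements of $E_N$, at least one of which is exchangeable. Then
\[
\left|\E\big[q^{|U\wedge V|}\big]-\E\left[\Big(1+(q-1)\frac{|U|}{N}\Big)^{|V|}\right]\right|\leq\frac{2\,\E[|V|]}{N}.
\]
\end{corollary}

\begin{proof}
Let $\pi$ be a uniform permutation of $\{1,\dots,N\}$, independent of $(U,V)$. The sum $\sum_i U_{\pi(i)}V_i=\sum_i U_iV_{\pi^{-1}(i)}$ has the law of $|U\wedge V|$: use its first form if $U$ is exchangeable, and its second form if $V$ is. With $a_i:=q^{U_{\pi(i)}}$ we thus have
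\[
\E\big[q^{|U\wedge V|}\big]=\E\Big[\prod_{i:\,V_i=1}a_i\Big].
\]
Given $(U,V)$, the vector $(a_i)$ is exchangeable with average $m=1+(q-1)|U|/N$, so the product has the same conditional mean as $a_1\cdots a_{|V|}$. Apply Lemma \ref{lem:product} conditionally on $(U,V)$ and take expectations.
\end{proof}

\begin{remark}\label{rem:credit}
Lemma \ref{lem:product} is a statement about normalized elementary symmetric polynomials, and it is known for complex entries of modulus at most one. As recounted in \cite{R15}, Bobkov obtained it with the constant $6$ \cite[Proposition 4.1]{B04}, and extended it to permanents with the constant $16$ \cite[Theorem 2.1]{B05}. Roos lowered the latter constant to $3.57$ in \cite{R15}, and his bounds in \cite{R16} imply the constant $2$.

The argument closest to ours is that of \cite{R16}. For $n\geq1$, symmetrizing in $a_1$ and $a_{n+1}$ turns the expectation in \eqref{eq:step} into $-\frac12\E[(a_{n+1}-a_1)^2a_2\cdots a_n]$. In this form \eqref{eq:step} is a case of an identity of Dougall \cite{Dougall} and of \cite[Corollary 3.2]{R16}. Roos derives it from a general identity for permanents, telescopes it, and estimates the resulting sum with further inequalities for permanents. For real entries one can stop before the symmetrization. The triangle inequality through the point $1$ then produces exactly the factor $1-m$ that makes \eqref{eq:convex} a convex combination.
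\end{remark}

We come to the main result, which contains \cite[Theorem 1.5]{JK}.

\begin{theorem}\label{thm:main}
For each $N$, let $q_N\in[-1,1)$ and let $(X_t^N)$, $(Y_t^N)$ be $q_N$-dual Markov processes on $E_N$. Suppose that $X_0^N$ and $Y_0^N$ are exchangeable, with deterministic particle numbers $|X_0^N|=k_N$ and $|Y_0^N|=n_N$. Then for every $t\geq0$,
\begin{equation}\label{eq:finite}
\left|\E\left[\Big(1+(q_N-1)\frac{|X_0^N|}{N}\Big)^{|Y_t^N|}\right]
-\E\left[\Big(1+(q_N-1)\frac{|X_t^N|}{N}\Big)^{|Y_0^N|}\right]\right|
\leq\frac{2\,\E[|Y_t^N|]+2n_N}{N}.
\end{equation}
In particular, if $t_N\geq0$ are times with $\E[|Y_{t_N}^N|]/N\to0$, and if $n_N/N\to0$, then
\begin{equation}\label{eq:limit}
\lim_{N\to\infty}\E\left[\Big(1+(q_N-1)\frac{|X_0^N|}{N}\Big)^{|Y_{t_N}^N|}\right]
=\lim_{N\to\infty}\E\left[\Big(1+(q_N-1)\frac{|X_{t_N}^N|}{N}\Big)^{|Y_0^N|}\right]
\end{equation}
as soon as one of the two limits exists.
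\end{theorem}

\begin{proof}
Since $|X_0^N|$ and $|Y_0^N|$ are constants, each expectation in \eqref{eq:finite} involves only one of the two processes. We may therefore take the processes to be independent. Averaging \eqref{eq:dual} over the initial laws gives
\[
\E\Big[q_N^{|X_0^N\wedge Y_t^N|}\Big]=\E\Big[q_N^{|X_t^N\wedge Y_0^N|}\Big].
\]
Apply Corollary \ref{cor:overlap} to $(U,V)=(X_0^N,Y_t^N)$ on the left, and to $(U,V)=(X_t^N,Y_0^N)$ on the right. In each pair the configuration at time zero is exchangeable, and the errors are at most $2\,\E[|Y_t^N|]/N$ and $2n_N/N$, respectively. This proves \eqref{eq:finite}. Taking $t=t_N$ and letting $N\to\infty$ gives \eqref{eq:limit}.
\end{proof}

\begin{remark}
The outer step, which averages the duality and approximates both sides, is the one used in \cite{AH,JK}. The simplification lies in the approximation. In \cite{JK} one identifies the law of the overlap as hypergeometric, invokes \cite{DF} to pass to a binomial law, and evaluates the generating function of the latter. Here neither law appears, and the recursion \eqref{eq:step} takes the place of the total variation theorem and its proof.

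The statement in \cite{JK} also assumes that both processes are exchangeable at all positive times. As in the case $q=0$ treated in \cite{AH}, this is not needed, because one exchangeable configuration in each pair is enough.
\end{remark}

\section{Annihilating duality}

We close with the case $q=-1$, which underlies the duals of population models with balancing selection in \cite[Section 2]{JK}. Since $(-1)^j=1-2\cdot1_{\{j\text{ odd}\}}$, Theorem \ref{thm:main} gives the following quantitative form of \cite[Corollary 2.5]{JK}.

\begin{corollary}\label{cor:annihilating}
Let $(X_t^N)$, $(Y_t^N)$ be Markov processes on $E_N$ with
\[
\P_x\big(|X_t^N\wedge y|\text{ is odd}\big)=\P_y\big(|x\wedge Y_t^N|\text{ is odd}\big)\qquad\text{for all }x,y\in E_N,\ t\geq0.
\]
Start them from exchangeable configurations with $k$ and $n$ particles, respectively. Then for every $t\geq0$,
\[
\left|\E\left[\Big(1-\frac{2k}{N}\Big)^{|Y_t^N|}\right]-\E\left[\Big(1-\frac{2|X_t^N|}{N}\Big)^{n}\right]\right|\leq\frac{2\,\E[|Y_t^N|]+2n}{N}.
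\]
\end{corollary}

As an example, fix arbitrary rates $\lambda_{ij}\geq0$, $i\neq j$. Let $(X_t^N)$ be the voter model in which site $j$ copies site $i$ at rate $\lambda_{ij}$. Let $(Y_t^N)$ be the system in which a particle at $j$ jumps to $i$ at rate $\lambda_{ij}$, and two particles that meet both disappear. These processes are annihilating duals \cite[Corollary 1.3 and Lemma 2.2]{JK}, and for general rates they do not remain exchangeable. Since $|Y_t^N|\leq n$, the error in Corollary \ref{cor:annihilating} is at most $4n/N$, uniformly in time and in the rates.

\begin{remark}
For $q=-1$ the variables in the proof of Corollary \ref{cor:overlap} take the values $\pm1$, so that $a_1P_n=a_2\cdots a_n$. If $k$ of them equal $-1$, then \eqref{eq:step} becomes
\[
(N-2k)\,h_n=(N-n)\,h_{n+1}+n\,h_{n-1},\qquad 1\leq n<N,
\]
which is the classical three-term recurrence of the normalized Krawtchouk polynomials.
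\end{remark}

\end{document}
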